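\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lb}{\Lambda}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}

\begin{document}

\begin{center}
{\Large\bf From Condensate to Normal Gas: Shortest Time of Gauge Symmetry Restoration in a Trap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The destruction of a trapped Bose-Einstein condensate by external fields is studied by means of the exact $N$-body Schr\"odinger equation, for any bounded continuous pair potential. It is proved that trap modulation alone can make the condensate fraction smaller than any given $\ep$. For a gas that starts with a bounded number of uncondensed atoms, the shortest time needed is $\ln N/2\Lb$, up to a correction of order $1/\Lb$ at fixed $\ep$. Here $\Lb$ is the largest possible rate of pair creation. For a potential $\Phi$ with its maximum at the origin, $2\Lb=(N-1)[\Phi(0)-\inf\Phi]$. Before this time, no field produces a macroscopic depletion, however much energy it injects. After it, suitable pulses reduce the condensate fraction exponentially, uniformly in $N$, and for decaying potentials of positive type no faster law is possible. This determines the strong-pumping limits of the lines on the amplitude-time diagram where the condensate is lost. For weak pumping, a hyperbolic bound on these lines is derived.
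\end{abstract}

\section{Introduction}

A Bose-condensed gas differs from a normal gas by its broken gauge symmetry or, in number-conserving terms, by the macroscopic occupation of one orbital \cite{PO}. The normal state is usually recovered by heating. Bagnato and Yukalov \cite{BY} proposed to recover it by modulating the trap, which drives the gas through vortex, turbulent, and granular states. Their main result is a diagram on the plane of the pumping amplitude $A$ and time $t$. Its last two lines mark the appearance of a large uncondensed fraction and the disappearance of the condensate. They were estimated from the injected energy as
\be\label{lines}
A_{het}\propto\frac{1}{t-t_2}\;,\qquad A_{nor}\propto\frac{1}{t-t_3}\;.
\ee
The times $t_2$ and $t_3$ were not calculated, and the final normal state was conjectured. This scenario was later supported by Gross-Pitaevskii simulations \cite{YNB}, and the dissolution of a strongly shaken condensate has been observed \cite{Sab}.

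Rigorous theory has mainly addressed the survival of the condensate. In the mean-field regime, the depletion is known to be at most $Ce^{ct}/N$ \cite{KP,CLS}, with a constant $c$ that is not optimized. For a bounded interaction $w=(N-1)\Phi$, the recent estimates of exponential moments in Ref. \cite{GRP} give $c=6\|w\|$. It is also known that instabilities invalidate mean-field theory at times of order $\ln N$ \cite{VA,HW}. In two-mode models, the fastest local growth of fluctuations is produced by the twist-and-turn method \cite{Micheli,Opatrny,MDP}, and cat states of qubits can be encoded in a time of optimal order \cite{Shou}. But two modes always retain a condensate fraction of at least $1/2$.

In the present paper, we prove that external fields can destroy the condensate completely, and we find the shortest time in which they can do so. For a gas in continuous space, the time needed for reducing the condensate fraction to $\ep\le 1/2$ is
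$$
T(\ep)=\frac{\ln N+O(\ln(1/\ep))}{2\Lb}\;,
$$
with an exactly determined constant $\Lb$. On the way, we obtain the optimal exponent $c=2\Lb\le2\|w\|$. We follow the gas through the successive stages of the process and collect the results in Sec. 8.

\section{Trapped Gas in External Fields}

We consider $N\ge2$ spinless bosons, with the one-atom space $\cH=L^2(\mathbb R^3)$, and set $\hbar=1$. The Hamiltonian is
\be
H(t)=H_0+H_{int}+\sum_jV(\br_j,t)\;,
\ee
$$
H_0=\sum_j\left[-\frac{\nabla_j^2}{2m}+U(\br_j)\right],\qquad
H_{int}=\frac1{N-1}\sum_{i<j}w(\br_i-\br_j)\;.
$$
The trap $U$ is harmonic. The potential $\Phi=w/(N-1)$ is real, even, bounded, continuous, and not constant. No scaling with $N$ is assumed. A modulation $V$ is called {\it admissible} if it is piecewise constant in time and smooth and compactly supported in space.

Let $\gamma$ be the one-atom density matrix, normalized to one. The condensate fraction is its largest eigenvalue, $n_0=\|\gamma\|$. Since $|\lgl a\rgl|^2\le\lgl a^\dagger a\rgl$ for any mode, the absence of a macroscopic occupation excludes a macroscopic order parameter. The initial pure state is arbitrary, and is characterized by
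$$
N_1=N[1-n_0(0)]\;,\qquad \nu=N_1+1\;.
$$
We denote by $T(\ep)$ the infimum of the times at which some admissible field gives $n_0\le\ep$.

The main parameter is the {\it pair-creation rate}
\be\label{Lambda}
\Lb=\sup_{\vp,f}\left|\lgl f\otimes f,\,w\,\vp\otimes\vp\rgl\right|\;,
\ee
where the supremum is over orthonormal pairs in $\cH$. Adding a constant to $w$ changes neither $\Lb$ nor $\gamma$. Hence $\Lb\le D/2$, where $D=\sup w-\inf w$. Taking for $\vp$ and $f$ the sum and difference of two narrow packets, placed at $0$ and ${\bf R}$, we get $\Lb\ge|w(0)-w({\bf R})|/2$. Therefore
\be
\frac D4\le\Lb\le\frac D2\;,\qquad\text{and}\qquad \Lb=\frac D2\quad\text{if}\quad w(0)=\sup w\;.
\ee
In Secs. 3 to 6, the additive constant is chosen so that $\|w\|=D/2\le2\Lb$. The letter $C$ stands for numerical constants, independent of $N$, $w$, the trap, and the state. Subscripts on operators label atoms.

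\section{Survival of Condensate}

We first show that, under any external field,
\be\label{survival}
1-n_0(t)\le\frac{81(N_1+5)}{N}\,e^{2\Lb t}\;.
\ee
We use weighted counting of excitations, due to Pickl \cite{Pickl,KP}. The new point is a weight that removes the cubic terms from the exponent.

We pass to the interaction picture with respect to the whole one-body Hamiltonian. Then $w$ becomes a time-dependent two-body operator with the same norm and the same value of (\ref{Lambda}). Let $\vp$ solve the Hartree equation
$$
i\dot\vp=\bar w\vp\;,\qquad\lgl g,\bar wg'\rgl\equiv\lgl g\otimes\vp,\,w\,g'\otimes\vp\rgl\;,
$$
starting from the leading eigenvector of $\gamma(0)$. Define
$$
P=|\vp\rgl\lgl\vp|\;,\quad Q=1-P\;,\quad\hat N_1=\sum_jQ_j\;,\quad
\tilde w=w-\bar w_1-\bar w_2+\lgl\vp,\bar w\vp\rgl\;.
$$
Then $P_1\tilde wP_1=P_2\tilde wP_2=0$. For any function $F$,
\be\label{der}
\frac d{dt}\lgl F(\hat N_1)\rgl=\frac i{N-1}\sum_{i<j}\left\lgl[\tilde w_{ij},F(\hat N_1)]\right\rgl\;.
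\ee
Let $\Psi_k$ be the component of the state with $\hat N_1=k$, and $x_k=\|\Psi_k\|$. Two kinds of terms raise $k$.

The first creates a pair in the state $K=Q_1Q_2\,w\,\vp\otimes\vp$, for which $\|K\|\le2\Lb$. Define the antilinear map $\cK$ by $\lgl g',\cK g\rgl=\lgl g'\otimes g,K\rgl$. It is compact and symmetric for the real scalar product ${\rm Re}\lgl\cdot,\cdot\rgl$. So its norm is the supremum of its quadratic form, which is at most $\Lb$. With an orthonormal basis $e_\alpha$ of $Q\cH$, the pair term is
$$
\frac1{2(N-1)}\sum_\alpha a^\dagger(e_\alpha)\,a^\dagger(\cK e_\alpha)\,a(\vp)^2\;.
$$
For a vector $\Xi$ with $k$ excitations,
$$
\sum_\alpha\|a^\dagger(\cK e_\alpha)\Xi\|^2\le\left(\|K\|^2+k\|\cK\|^2\right)\|\Xi\|^2\;.
$$
By the Cauchy-Schwarz inequality, the matrix element between $\Psi_k$ and $\Psi_{k+2}$ is at most $b_kx_kx_{k+2}$, where
\be\label{bk}
b_k=\frac{\sqrt{(k+2)(\|K\|^2+k\|\cK\|^2)}}2\;\frac{\sqrt{(N-k)(N-k-1)}}{N-1}\le\frac\Lb2(k+4)\;.
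\ee

The second term raises $k$ by one. Its matrix element is
$$
N\lgl\Psi_{k+1},Q_1Q_2(w_{12}-\bar w_1)P_1Q_2\Psi_k\rgl\;.
$$
Permutation symmetry gives
$$
\|Q_1Q_2\Psi_{k+1}\|^2=\frac{(k+1)k}{N(N-1)}\,x_{k+1}^2\;,\qquad
\|P_1Q_2\Psi_k\|^2=\frac{(N-k)k}{N(N-1)}\,x_k^2\;.
$$
As $\|w-\bar w_1\|\le4\Lb$, this element is at most $c_kx_kx_{k+1}$, with
$$
c_k=\Lb ku\;,\qquad u\equiv8\sqrt{k/N}\;.
$$

We now choose
\be
F(k)=\frac k{(1+u)^2}\;,\qquad F'(k)=\frac1{(1+u)^3}\;.
\ee
This function is concave, with $0<F'\le1$, and $F\le k\le81F$ for $0\le k\le N$. It splits as $F=F_1+F_2$, where $F_1=kF'$ and $F_2=kuF'$. The function $F_2=(N/64)[u/(1+u)]^3$ increases, while $F_1'=(1-u/2)/(1+u)^4\ge-1/2$.

Use $F(k+l)-F(k)\le lF'(k)$ and $2x_kx_{k+l}\le x_k^2+x_{k+l}^2$ in Eq. (\ref{der}). The coefficient of $x_k^2$ is then at most
$$
\Lb\left[F_1(k)+F_1(k-2)+8+F_2(k)+F_2(k-1)\right]\le2\Lb\,[F(k)+5]\;,
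$$
terms with negative arguments being omitted. Hence $\lgl F\rgl+5$ grows at most as $e^{2\Lb t}$, and
\be\label{N1}
\lgl\hat N_1\rgl\le81(N_1+5)e^{2\Lb t}\le405\,\nu\,e^{2\Lb t}\;.
\ee
Since $n_0\ge1-\lgl\hat N_1\rgl/N$, this proves Eq. (\ref{survival}).

The proof applies to any one-body Hamiltonian that generates a unitary evolution, including harmonic shaking and rotation. The weight does not depend on $w$. So modulated interactions are covered too, with $\Lb t$ replaced by $\int\Lb\,dt$.

\section{Action of Fast Pulses}

We call $\Psi'$ {\it reachable from $\Psi$ in time $t$} if, for every $\tau>0$, an admissible field of duration at most $t+\tau$ brings $\Psi$ to within $\tau$ of $\Psi'$, up to a phase. By unitarity, times add under composition, and reachability survives norm limits. If a state with $n_0<\ep$ is reachable in time $t$, then $T(\ep)\le t$.

Fix ${\bf R}$ such that $\kappa=[w(0)-w({\bf R})]/2$ obeys $|\kappa|\ge\Lb/3$, which is possible because $\sup_{\bf R}|\kappa|\ge D/4$. We need three operations.

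\medskip
(a) In zero time, the same isometry can be applied to every atom. It need only be defined on a closed subspace of $\cH$ containing the range of $\gamma$.

(b) In time $t$, one can apply $\exp[-it(H_{int}+\sum_jg_j)]$, for any bounded self-adjoint $g$.

(c) In time $t$, one can apply $\exp[-it\kappa(\sum_jB_j)^2/2(N-1)]$, for any self-adjoint $B$ with $\|B\|\le1$.
\medskip

Treating one-body operations as free is customary in spin control \cite{KBG}. Small-time control of one particle by quadratic and bounded potentials was established in Ref. \cite{BP}. We give direct proofs in the form required here.

For (a), let $\cG$ be the set of bounded self-adjoint $B$ such that every $e^{isB}$ is a strong limit of one-atom propagators with durations tending to zero. By the Trotter and commutator product formulas, $\cG$ is a real Lie algebra under $i[\cdot,\cdot]$. It is closed under bounded strong limits. A pulse $W/\tau$ of duration $\tau\to0$ gives $e^{-iW}$. Thus $\cG$ contains all admissible $W(\br)$ and, by closure, all bounded real functions of $\br$.

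Cutting off a quadratic modulation at larger and larger distances, we obtain the evolution in the trap $m\Omega^2r^2/2$ as a strong limit. Its quarter-period propagator $O$ satisfies $O^\dagger\br O={\bf p}/m\Omega$ and $O^4=-1$, so that
$$
e^{iW({\bf p})}=-O^3\,e^{iW(m\Omega\br)}\,O\;.
$$
Letting $\Omega\to\infty$ shows that $\cG$ contains the bounded real functions of momentum. Among them is the convolution $G$ with a Gaussian. For the indicators $\chi,\chi'$ of disjoint cubes,
$$
-[\chi,[\chi',G]]=\chi G\chi'+\chi'G\chi\;,\qquad
[\chi,\chi G\chi'+\chi'G\chi]=\chi G\chi'-\chi'G\chi\;.
$$
Hence $\chi G\chi'\in\cG+i\cG$. The Gaussian has no zeros, so these kernels span a dense subspace of $L^2(\mathbb R^6)$. Therefore $\cG$ contains all self-adjoint operators of finite rank. On any finite-dimensional subspace, an isometry coincides with $e^{iB}$ for such a $B$. Finally, during a time $\tau$ the interactions change the $N$-body propagator by at most $\tau\|H_{int}\|$. This proves (a).

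For (b), the operator $e^{isH_0}e^{-is(H_0+H_{int})}$ takes time $s$, by (a). Its strong derivative at $s=0$ is $-iH_{int}$. By the Chernoff product formula, its $n$-th power at $s=t/n$ tends strongly to $e^{-itH_{int}}$. The term $\sum_jg_j$ is added by the Trotter formula.

For (c), let $J_+$ and $J_-$ be isometries of $\cH$ into the functions supported in two small disjoint balls around $0$ and ${\bf R}$. Then
$$
J=J_+\sqrt{(1+B)/2}+J_-\sqrt{(1-B)/2}
$$
is an isometry. By the continuity of $w$, as the balls shrink,
$$
(J\otimes J)^\dagger\,w\,(J\otimes J)\to\frac{w(0)+w({\bf R})}2+\kappa\,B\otimes B
$$
in norm. Apply $J$, and then (b) with $g=\Omega(1-JJ^\dagger)$. In the interaction picture with respect to $\sum_jg_j$, the bounded operator $H_{int}$ has period $2\pi/\Omega$. As $\Omega\to\infty$, it is replaced by its average, which acts on the range of $J^{\otimes N}$ as the compression of $H_{int}$. This is the Zeno limit \cite{FP}. Undoing $J$, we get the evolution under $\kappa\sum_{i<j}B_iB_j/(N-1)$. It differs from (c) by a commuting one-body term, which is supplied by (a).

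\section{Resonant Pair Creation}

The first stage amplifies the vacuum fluctuations of one mode at the largest rate. It extends the twist-and-turn idea \cite{Micheli,Opatrny} to an arbitrary potential.

Choose $\vp$ so that $\lambda=\|\cK\|$ satisfies $(\Lb-\lambda)\ln N\le\lambda\ln2$. In particular, $\lambda\ge\Lb/2$. The spectrum of $\cK$ is symmetric, since $\cK$ anticommutes with $i$, so $\lambda$ is an eigenvalue. Multiplying its eigenvector by $e^{-i\pi/4}$ gives a unit vector $f\perp\vp$ with
$$
\cK f=i\lambda f\;.
$$
By (a), we send the initial condensate orbital to $\vp$, and its orthogonal complement into $\{\vp,f\}^\perp$. Introduce
$$
S=|\vp\rgl\lgl f|+|f\rgl\lgl\vp|\;,\qquad X=\frac1{\sqrt N}\sum_jS_j\;,
$$
and the exchange operator $\Gamma$, with $\lgl g,\Gamma g'\rgl=\lgl Qg\otimes\vp,\,w\,\vp\otimes Qg'\rgl$. By (b), we can evolve the gas with
$$
H_{res}=\frac1{N-1}\sum_{i<j}y_{ij}\;,\qquad y=\tilde w-\Gamma_1-\Gamma_2\;.
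$$
The Hartree solution stays at $\vp$, up to a phase, and Eq. (\ref{N1}) holds. We have
$$
R\equiv i[H_{res},X]-\lambda X=\frac1{\sqrt N(N-1)}\sum_{i<j}\varrho_{ij}\;,
$$
where $\varrho=i[y,S_1+S_2]-\lambda(S_1+S_2)$ and $\|\varrho\|\le C\Lb$.

The remainder $R$ has no terms linear in excitations. Indeed, $y\,\vp\otimes\vp=K$, and for any $g\in\cH$
\begin{multline*}
\lgl g\otimes\vp,\varrho\,\vp\otimes\vp\rgl=i\lgl g\otimes\vp,\,y(f\otimes\vp+\vp\otimes f)\rgl\\
-i\lgl g,\cK f\rgl-\lambda\lgl g,f\rgl\;.
\end{multline*}
In the first term, $\tilde w$ contributes $\lgl g,\Gamma f\rgl$, which is cancelled by $-\Gamma_1-\Gamma_2$. The last two terms cancel each other. Thus $K'=\varrho\,\vp\otimes\vp$ lies in the range of $Q_1Q_2$, and
$$
\varrho=(1-P_1P_2)\varrho(1-P_1P_2)+|K'\rgl\lgl\vp\otimes\vp|+|\vp\otimes\vp\rgl\lgl K'|\;.
$$
The first part lies between $\pm\|\varrho\|(Q_1+Q_2)$. The rest is estimated as in Eq. (\ref{bk}), with $K'$ in place of $K$. Consequently,
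\be\label{R}
\pm R\le\frac{C\Lb}{\sqrt N}\,(\hat N_1+1)\;.
\ee

Put $\xi_t=\xi e^{-\lambda t}$. Then
$$
\frac d{dt}\lgl e^{i\xi_tX}\rgl=i\xi_t\int_0^1\lgl e^{is\xi_tX}R\,e^{i(1-s)\xi_tX}\rgl\,ds\;.
$$
The operator $e^{i\xi X}$ is a product of one-atom rotations, each within $|\xi|/\sqrt N$ of the identity. So $e^{-i\xi X}\hat N_1e^{i\xi X}\le2\hat N_1+2\xi^2$. Equations (\ref{N1}) and (\ref{R}) now give
\be\label{char}
\left|\frac d{dt}\lgl e^{i\xi_tX}\rgl\right|\le\frac{C\Lb}{\sqrt N}\,|\xi_t|\left(\nu e^{2\Lb t}+\xi_t^2\right)\;.
\ee
Initially the mode $f$ is empty. Therefore, for $|\xi|\le\sqrt N$, Markov's inequality for $\hat N_1$ yields
$$
0\le\lgl e^{i\xi X}\rgl_{t=0}=\left\lgl[\cos(\xi/\sqrt N)]^{N-\hat N_1}\right\rgl\le e^{-\xi^2/4}+\frac{2\nu}N\;.
$$

Take $N^{-1/2}\le\delta\le1/2$, and stop at $t_1=\lambda^{-1}\ln(\delta\sqrt N)$. By the choice of $\lambda$, we have $e^{2(\Lb-\lambda)t_1}\le2$ and $t_1\le\ln N/2\Lb$. Integrating Eq. (\ref{char}), we find for the observable $Z_0=N^{-1}\sum_jS_j$
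$$
\left|\lgl e^{i\xi Z_0/\delta}\rgl\right|\le e^{-\xi^2/4}+C\nu\delta\,(1+|\xi|^3)\;.
$$
Let $d_0$ be the difference of two independent samples of $Z_0$. For $1\le L\le\sqrt N$, Esseen's argument \cite{Esseen} gives
\begin{multline*}
\Pb\left(|d_0|\le\frac\delta L\right)\le C\,\Ex\left[\frac{\sin(Ld_0/2\delta)}{Ld_0/2\delta}\right]^2\\
\le\frac CL\int_{-L}^L\left|\lgl e^{i\xi Z_0/\delta}\rgl\right|^2d\xi\le C\left(\frac1L+\nu\delta L^3\right)\;.
\end{multline*}
Set $\delta=1/\nu L^4$. We conclude that, if $L\ge2$ and $\nu L^4\le\sqrt N$, a state with
\be\label{seed}
\Pb\left(|d_0|\le\frac1{\nu L^5}\right)\le\frac CL
\ee
is reachable in time $\ln N/2\Lb$.

\section{Chaotic Fragmentation}

The second stage passes the random quantity $Z_0$ through a chaotic map and imprints each iterate on the orbitals of all atoms.

Since $\cH\otimes\mathbb C^2$ is isomorphic to $\cH$, operation (a) can attach to every atom a fresh two-level degree of freedom, which we call a pseudospin. Write $|\theta\rgl=e^{-i\theta\sigma^z/2}|+\rgl$, where $\sigma^x|+\rgl=|+\rgl$. Let $Z=N^{-1}\sum_jS_j$, where now $S$ is any self-adjoint one-atom operator with $\|S\|\le1$. For $b>0$ and real $\alpha$, we can perform the {\it imprinting}
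\be\label{imprint}
\Psi_z\to e^{i\vartheta(z)}\,\Psi_z\otimes|bz+\alpha\rgl^{\otimes N}
\ee
in time $18b/\Lb$. Here $\Psi_z$ is any eigenvector of $Z$ with eigenvalue $z$, and $\vartheta(z)$ is an irrelevant phase.

To see this, attach pseudospins in the state $|\alpha\rgl$, and put $\Sigma_a=\sum_j\sigma_j^a$ and $\tau=2b(N-1)/N|\kappa|$. Operation (c), with $B=(S+{\rm sgn}\,\kappa\;\sigma^z)/2$ and duration $\tau$, produces the required factor $e^{-ibZ\Sigma_z/2}$. It also produces a function of $Z$ and the factor $\exp[-i\tau\kappa\Sigma_z^2/8(N-1)]$. The latter is compensated in advance by applying $\exp[-i\tau\kappa(\Sigma_x^2+\Sigma_y^2)/8(N-1)]$, because $\Sigma_x^2+\Sigma_y^2=N(N+2)-\Sigma_z^2$ on symmetric pseudospin states. By (c) and the Trotter formula, this takes time $2\tau$. The total is $3\tau\le18b/\Lb$.

Let $M=2^\ell$ be a numerical constant, to be fixed below, and suppose for now that $N\ge M^2$. For $k=0,\ldots,n-1$ we perform the following step.

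\medskip
(i) Imprint $Z_k$ on $\ell$ {\it storage} pseudospins, with $\alpha=0$ and $b=1,2,4,\ldots,M/2$.

(ii) Imprint $Z_k$ on one {\it carrier} pseudospin, with $b=M$ and a phase $\alpha_k$. Define $Z_{k+1}=N^{-1}\sum_j\sigma_j^x$ for this carrier.
\medskip

Each step takes time at most $36M/\Lb$. The observables $Z_k$ commute, and each is conserved by all later steps. By Eq. (\ref{imprint}), their joint law is exactly that of a classical Markov chain: given the past, $Z_{k+1}$ is the average of $N$ independent signs with mean $\cos(MZ_k+\alpha_k)$.

The final state has the form $\sum_z\Xi_z\otimes s(z)^{\otimes N}$. Here $z=(z_0,\ldots,z_{n-1})$, the vector $\Xi_z$ is a joint eigenvector of $Z_0,\ldots,Z_{n-1}$, and $s(z)$ is the state of the storage of one atom. Define
$$
\gamma_s=\sum_z\|\Xi_z\|^2\,|s(z)\rgl\lgl s(z)|\;.
$$
Let $\Pi$ run over the joint spectral projectors of the first atom's $S$ and carrier operators $\sigma^x$. There are at most $3\cdot2^n$ of them, so the Cauchy-Schwarz inequality gives $\gamma\le3\cdot2^n\sum\Pi\gamma\Pi$. For fixed $\Pi$, different $z$ correspond to orthogonal states of the other atoms. Hence $\Pi\gamma\Pi\le\Pi\otimes\gamma_s$, and
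\be\label{pinch}
n_0\le3\cdot2^n\sqrt{{\rm Tr}\,\gamma_s^2}\;.
\ee

Take two independent copies of the chain, with the same phases $\alpha_k$, and put $d_k=Z_k-Z_k'$. Then
\be\label{purity}
{\rm Tr}\,\gamma_s^2=\Ex\prod_{k=0}^{n-1}I(d_k)\;,\qquad
I(d)=\prod_{l=0}^{\ell-1}\cos^2\frac{2^ld}2=\left[\frac{\sin(Md/2)}{M\sin(d/2)}\right]^2.
\ee
We average this over independent uniform phases $\alpha_k$. Some fixed choice of the phases then does at least as well as the average. As in the theory of random flows \cite{BS}, the separation of the copies is controlled by a negative power of their distance,
$$
Y(d)=(|d|+\zeta)^{-1/4}\;,\qquad\zeta=\frac1{M\sqrt N}\ge\frac1N\;.
$$

Condition on the past and on $\alpha_k$. Put $\theta=MZ_k+\alpha_k$ and $\theta'=MZ_k'+\alpha_k$. The variable $Z_{k+1}$ lives on a lattice of spacing $2/N$. By the standard bound for binomial probabilities, each value has probability at most $C/(\sqrt N|\sin\theta|)$. Thus $\Pb(|d_{k+1}|+\zeta\le x)\le Cx\sqrt N/|\sin\theta|$ for all $x>0$, and integration gives
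\be\label{Y2}
\Ex\,Y^2(d_{k+1})\le C\left(\sqrt N/|\sin\theta|\right)^{1/2}\;.
\ee
The mean of $d_{k+1}$ is $\bar d=\cos\theta-\cos\theta'$, and its variance is at most $2/N$. Hence
$$
\Pb\left(|d_{k+1}|\le|\bar d|/2\right)\le\min\left\{1,\frac8{N\bar d^{\,2}}\right\}\le C\left(\sqrt N|\bar d|\right)^{-1/2}\;.
$$
Outside this event, $Y\le(|\bar d|/2)^{-1/4}$. On it, we use the Cauchy-Schwarz inequality and Eq. (\ref{Y2}). The result is
\be\label{Y1}
\Ex\,Y(d_{k+1})\le C\,|\bar d\,\sin\theta|^{-1/4}\;.
\ee
We have $|\bar d|=2\beta\,|\sin[(\theta+\theta')/2]|$, where $\beta=|\sin(Md_k/2)|$. Since $|\sin\alpha|^{-1/2}$ is integrable, averaging Eqs. (\ref{Y2}) and (\ref{Y1}) over $\alpha_k$ yields
$$
\Ex\,Y(d_{k+1})\le C\min\left\{(M\zeta)^{-1/4},\;\beta^{-1/4}\right\}\;.
$$

A small $\beta$ means that the map folds the two copies together. But if the copies were far apart, the storage has already distinguished them. Indeed, $|\sin(d/2)|\ge|d|/3$ for $|d|\le2$, so
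$$
I(d_k)\le\min\left\{1,\left(\frac{3\beta}{M|d_k|}\right)^{1/4}\right\}\;.
$$
Multiplying the last two bounds, we obtain
\be\label{contract}
I(d_k)\;\Ex\left[Y(d_{k+1})\,|\,{\rm past}\right]\le CM^{-1/4}\,Y(d_k)\;,
\ee
with $C$ independent of $M$. Fix $M$ so that $CM^{-1/4}\le2^{-9}$. Because $Y\ge1/2$ and $I\le1$, iterating Eq. (\ref{contract}) shows that, for some choice of phases,
\be\label{iter}
{\rm Tr}\,\gamma_s^2\le\Ex\min\left\{1,\;2^{1-9n}\,Y(d_0)\right\}\;.
\ee

Put $L=16^n$. If $\nu L^4\le\sqrt N$, we begin with the state (\ref{seed}). The right-hand side of Eq. (\ref{iter}) is then at most $C/L+2^{1-9n}(\nu L^5)^{1/4}$. If $\nu L^4>\sqrt N$, we omit the first stage, take $S=0$, and use $Y\le\zeta^{-1/4}\le(M\nu)^{1/4}L$. In both cases ${\rm Tr}\,\gamma_s^2\le C\nu^{1/4}16^{-n}$. By Eq. (\ref{pinch}), for every $n\ge1$, a state with
\be\label{decay}
n_0\le C\nu^{1/8}\,2^{-n}\qquad\text{is reachable in time}\qquad\frac{\ln N+Cn}{2\Lb}\;.
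\ee

It remains to treat $N<M^2$. Attach pseudospins in the state $|+\rgl$, and apply (c) with $B=\sigma^z$ for the time $\pi(N-1)/4|\kappa|\le C/\Lb$. The transverse polarization of each pseudospin becomes $\cos^{N-1}(\pi/2)=0$, so $n_0$ is halved. Repeating this $n$ times gives Eq. (\ref{decay}) again.

\section{Maximal Rate of Destruction}

The exponential law (\ref{decay}) cannot be improved in general. Suppose that $w$ vanishes at infinity and is of positive type,
$$
w(\br)=\int e^{i{\bf q}\cdot\br}\,d\varpi({\bf q})\;,\qquad\varpi\ge0\;.
$$
The total mass of $\varpi$ is $w(0)=\sup w\le D=2\Lb$.

In the interaction picture, $w$ is an integral of products $E_1E_2^\dagger$, where $E$ is a one-atom unitary depending on ${\bf q}$ and $t$. Let $\Pi$ project on a unit vector $g$. Then
$$
|\lgl g,\dot\gamma g\rgl|\le2\,|\lgl\Psi,\Pi_1w_{12}\Psi\rgl|\le2\int\|\Pi_1\Psi\|\,\|\Pi_1E_1\Psi\|\,d\varpi\le4\Lb n_0\;,
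$$
because the square of each norm is a diagonal element of $\gamma$. Thus $\|\dot\gamma\|\le4\Lb\|\gamma\|$, and under any field
\be\label{rate}
n_0(t)\ge n_0(t')\,e^{-4\Lb(t-t')}\qquad(t\ge t')\;.
\ee

\section{Amplitude-Time Phase Diagram}

Equations (\ref{survival}) and (\ref{decay}) give the main result. {\it For every bounded, continuous, even, nonconstant potential, every $N\ge2$, every initial state, and every $0<\ep<1$,}
\be\label{main}
-\ln\frac{405\,\nu}{1-\ep}\;\le\;2\Lb\,T(\ep)-\ln N\;\le\;C\ln\frac{2\nu}\ep\;.
\ee
In particular, the exponent $2\Lb$ in Eq. (\ref{survival}) is optimal for each such potential.

{\it If also $w$ is of positive type and vanishes at infinity, $N\ge810\nu$, and $\ep<1/2$, then}
\be\label{main2}
2\Lb\,T(\ep)-\ln N\;\ge\;\frac12\ln\frac1{2\ep}-\ln(810\,\nu)\;.
\ee
Indeed, Eq. (\ref{survival}) gives $n_0\ge1/2$ until $t'=(2\Lb)^{-1}\ln(N/810\nu)$, after which Eq. (\ref{rate}) applies. So the logarithmic dependence on $\ep$ is of the correct order.

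To include the amplitude, let $T(A,\ep)$ be the shortest time over admissible fields with $|\nabla V|\le A$. By definition, it decreases to $T(\ep)$ as $A\to\infty$. Hence Eq. (\ref{main}) locates the vertical asymptotes of the lines of constant condensate fraction, which is the role played by $t_2$ and $t_3$ in Eq. (\ref{lines}). For bounded $\nu$ and any fixed thresholds $\ep$, both equal
\be\label{Tstar}
T_*=\frac{\ln N}{2\Lb}
\ee
up to $O(1/\Lb)$. When the potential is largest at the origin,
$$
T_*=\frac{\hbar\ln N}{(N-1)\,[\Phi(0)-\inf\Phi]}\;,
$$
in ordinary units.

A stricter definition of the normal state, closer to that of Ref. \cite{BY}, demands at most one atom per orbital, that is, $\ep=1/N$. For bounded $\nu$, this state is reached in a time at most $CT_*+O(1/\Lb)$. For the potentials of Sec. 7, it requires at least $3T_*/2-O(1/\Lb)$.

The hyperbolic shape of the lines (\ref{lines}) appears as a necessary condition. Let $w$ be of positive type, and let the gas start in its ground state. Let $\vp>0$ minimize the Hartree energy. It is the ground state of $h=-\nabla^2/2m+U+\bar w$, with eigenvalue $\mu$ and gap $\Delta>0$. Following Ref. \cite{GS}, apply the positivity of $w$ to the measure $\sum_j\delta_{\br_j}-(N-1)\vp^2$. This gives
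$$
H_0+H_{int}-E_*\ge\sum_j(h_j-\mu)\ge\Delta\hat N_1\;,
$$
$$
E_*=N\mu-\frac{N-1}2\lgl\vp,\bar w\vp\rgl-\frac{Nw(0)}{2(N-1)}\;.
$$
Put $\mathcal E=\lgl H_0+H_{int}\rgl-E_*$. The trial state $\vp^{\otimes N}$ shows that $\mathcal E(0)\le w(0)$. In particular, $\nu\le1+w(0)/\Delta$, which is bounded as $N\to\infty$ at fixed $w$.

Let $\mathcal D=\nabla-\nabla\vp/\vp$. Then $\lgl h_1-\mu\rgl=\|\mathcal D_1\Psi\|^2/2m$. Since $\vp$ is real, $\mathcal D$ can replace $\nabla$ in the current, and the work done by the field obeys
$$
|\dot{\mathcal E}|=\frac Nm\left|{\rm Im}\,\lgl\Psi,\nabla V(\br_1,t)\cdot\mathcal D_1\Psi\rgl\right|\le A\sqrt{2N\mathcal E/m}\;.
$$
Integrating, and using $1-n_0\le\mathcal E/N\Delta$, we get
\be\label{hyper}
T(A,\ep)\ge\frac{\sqrt{2m\Delta}}A\left(\sqrt{1-\ep}-\sqrt{\frac{w(0)}{N\Delta}}\right)\;.
\ee

For large $N$ at fixed $w$ of positive type, the diagram therefore contains the following regions:
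$$
\begin{array}{rl}
At\ll\sqrt{m\Delta} & (\text{condensate survives}),\\
\Lb(T_*-t)\gg1 & (\text{condensate survives at any amplitude}),\\
\Lb(t-T_*)\gg1 & (\text{normal gas reachable by strong pulses}).
\end{array}
$$

\section{Conclusion}

We have proved that trap modulation can turn a Bose condensate into a gas with no macroscopically occupied orbital, and have found the shortest time for this, with its exact leading coefficient. The time is set by the amplification of vacuum fluctuations through pair creation. It cannot be shortened by injecting more energy. Once this time has passed, the condensate fraction can be reduced exponentially, at a rate of order $\Lb$.

The scope of these results should be kept in mind. They concern bounded potentials, and do not cover the contact pseudopotential used in Ref. \cite{BY}, for which $\Lb$ is infinite. The pulses attaining the bound are specially shaped and depend on $N$ and $\ep$, and we have not estimated their amplitude. At a fixed amplitude, only the lower bounds on the time are proved. The final state is normal in the sense of Penrose and Onsager. We do not claim that it is thermal or turbulent, and the vortex lines of the diagram are not treated here.

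\end{document}
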